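# Unique phase shifts from the scattering halo of an ultracold atom collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atom colliders extract scattering phase shifts from the halo of scattered atoms, usually with one or two partial waves. We determine when the halo fixes the phase shifts, up to a common sign, for an arbitrary finite number of waves. It does so whenever $\sigma=\sum(2\ell+1)\sin^2\delta_\ell$ is at most an explicit algebraic number $\sigma_*$. This number is approximately 1.617 for distinguishable atoms, 2.700 for identical bosons and 3.717 for identical fermions, and all three values are optimal. The first replaces the value 1.38 of Itzykson and Martin. We also show that the two lowest waves may be arbitrary, and in particular resonant, if the other waves together stay below an explicit bound. For large $\sigma$ we improve the bound of Martin and Richard on the number of solutions.

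## 1. Introduction

A scattering experiment records the modulus of an amplitude, whereas a theory of the interaction needs its phase. Colliders for ultracold atoms recover the phase from partial wave interference. Magnetic colliders did so for s, p and d-waves in $^{87}$Rb [1–3]. The optical collider of Thomas *et al.* [4] extended the method to arbitrary internal states and magnetic fields. It has imaged the p-wave halo of fermionic $^{40}$K [4, 5] and the interference of s and p-waves near $^{40}$K–$^{87}$Rb Feshbach resonances [4, 6]. Ref. [4] obtains two phase shifts from a halo and proposes experiments on higher waves.

With more waves the inversion can fail even for perfect data. Reversing the sign of every phase shift never changes the halo, and Crichton [7] found a further ambiguity with only three waves. Such three-wave examples were classified by Atkinson *et al.* [8] and extended to purely even or odd waves in Ref. [9]. Four and five waves were treated in Refs. [10, 11].

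Two kinds of uniqueness criteria are known. The first bounds an integral of the modulus divided by the modulus itself [12–14]. It cannot hold for identical fermions, whose halo vanishes at $90^\circ$. The second, due to Itzykson and Martin [15], applies to any finite number of waves and gives uniqueness for $\sigma<1.38$. This is still the value quoted in recent work [16, 17]. Martin and Richard [16] added that there are fewer than $2^{8\sigma/7}$ solutions. They also argued that there are at most two, under an unproved continuity assumption.

Here we find the optimal threshold for each of the three kinds of collision pair, together with a second criterion that covers resonances. We use the descent from the highest wave of Refs. [13, 15, 16] and the conjugation of zeros of Gersten [18]. Pairs of amplitudes differing by one conjugated zero were studied in Refs. [15, 17, 19], and the three-wave family of Section 4 is that of Refs. [8, 9]. The new step is an estimate for such pairs that is uniform in the number of waves. It shows that additional waves cannot bring an ambiguity to a lower cross section.

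## 2. Halos with finitely many partial waves

We consider elastic scattering at wave number $k$. The allowed angular momenta are $\ell_j=j$ for distinguishable atoms, $\ell_j=2j$ for identical bosons and $\ell_j=2j+1$ for identical fermions, where $j=0,1,\dots$. With $n_j=2\ell_j+1$ and $z=\cos\theta$, an *amplitude* is a finite sum

$$F(z)=\sum_{j=0}^N n_jf_jP_{\ell_j}(z),\qquad f_j=x_j+iy_j=e^{i\delta_j}\sin\delta_j,\qquad f_N\ne0 .$$

Unitarity reads $y_j=|f_j|^2$, or $|f_j-i/2|=1/2$. By the *halo* we mean $|F|^2$ with its absolute normalisation. It fixes

$$\sigma=\sum_j n_jy_j=\tfrac12\int_{-1}^1|F|^2dz=\operatorname{Im}F(1).$$

The total cross section is $4\pi\sigma/k^2$ for distinguishable atoms and $8\pi\sigma/k^2$ for identical atoms. We call $F$ and $-\bar F$ *equivalent*, since they differ by the sign of all phase shifts. We call $F$ *unique* if every amplitude with the same halo is equivalent to it.

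**Theorem 1.** *Every amplitude with $\sigma\le\sigma_*$ is unique, where $\sigma_*$ is defined by (13) and listed in Table 1. There are non-unique amplitudes with $\sigma$ arbitrarily close to $\sigma_*$.*

**Theorem 2.** *Let $T=\sum_{j\ge2}n_j\sin^2\delta_j$. Every amplitude with $T\le n_2/30$ is unique, whatever the values of $\delta_0$ and $\delta_1$. The constant $1/30$ cannot be raised to $0.051$.*

**Theorem 3.** *The number of inequivalent amplitudes with a given halo is at most $\exp(\pi\sqrt{2\sigma/3})$ if $n_N\ge\sigma$, and at most $2^{\sigma/2}$ otherwise.*

Put $u=z$ for distinguishable atoms and $u=z^2$ for identical atoms. After removing a factor $z$ in the fermionic case, $P_{\ell_j}$ becomes a real polynomial $Q_j(u)$ of degree $j$ with $Q_j(1)=1$, and $F$ becomes $\Phi=\sum n_jf_jQ_j$. The Legendre recurrence gives

$$n_j(u-1)Q_j=c_j(Q_{j+1}-Q_j)+c_{j-1}(Q_{j-1}-Q_j),\qquad c_{-1}=0. \tag{1}$$

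Here $c_j=j+1$ for distinguishable atoms and $c_j=(\ell_j+1)(\ell_j+2)/(2\ell_j+3)$ for identical atoms. In every case $c_j\le n_{j+1}/2$.

**Table 1.** Constants for the three kinds of collision pair. Triples of numbers in the text follow this order.

| | Distinguishable | Bosons | Fermions |
|---|---|---|---|
| $n_0,n_1,n_2,n_3$ | 1, 3, 5, 7 | 1, 5, 9, 13 | 3, 7, 11, 15 |
| $c_0,c_1,c_2$ | 1, 2, 3 | 2/3, 12/7, 30/11 | 6/5, 20/9, 42/13 |
| $r=c_0/n_0$ | 1 | 2/3 | 2/5 |
| $\sigma_*$ (rounded) | 1.617 | 2.700 | 3.717 |

Let $\Phi$ and $\Phi'$ be inequivalent and have the same halo. They have the same degree $N$, and $|f_N|=|f_N'|$. Two points of the unitarity circle with equal modulus either coincide or are related by $f\mapsto-\bar f$. We may therefore assume $f_N'=f_N$. Write

$$\alpha=\delta_N,\qquad s=|\sin\alpha|,$$

and let $M<N$ be the largest index with $f_M\ne f_M'$.

Set $D=(\Phi-\Phi')/2$ and $E=(\Phi+\Phi')/2$, and let a star conjugate the coefficients of a polynomial. Equality of the halos is the identity

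$$DE^*+D^*E=0. \tag{2}$$

Its leading coefficient gives $\operatorname{Re}[(f_M-f_M')\bar f_N]=0$. Since $f_M-f'_M=e^{i(\delta_M+\delta_M')}\sin(\delta_M-\delta_M')$, this means

$$\delta_M+\delta_M'=\alpha+\pi/2\pmod\pi . \tag{3}$$

Consequently

$$y_M+y_M'=1-\cos(\delta_M+\delta_M')\cos(\delta_M-\delta_M')\ge1-s. \tag{4}$$

Averaging the two expressions for $\sigma$, we recover the bound of Ref. [16],

$$\sigma\ge\tfrac12n_M(1-s)+n_Ns^2\ge\tfrac7{16}n_M . \tag{5}$$

Finally, $D$ cannot be of the form $e^{i\vartheta}$ times a real polynomial. If it were, (2) would give $\Phi'=-e^{2i\vartheta}\Phi^*$. Then $|f_M'|=|f_M|$, so $f_M'=-\bar f_M\neq0$ and $e^{2i\vartheta}=1$, and the amplitudes would be equivalent. Hence $M\ge1$, and if $M=1$ the zero of $D$ is not real.

## 3. Amplitudes that differ in the two lowest waves

Let $M=1$. The number $D(1)$ is real, because $\operatorname{Im}\Phi(1)=\operatorname{Im}\Phi'(1)=\sigma$. It is non-zero, because the zero of $D$ is not real. Thus

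$$D=i\kappa[i+\zeta(u-1)],$$

with $\kappa\neq0$ real and $\xi=\operatorname{Re}\zeta\ne0$. By (2), $E$ vanishes at the zero of $D$, and $E/D$ is a polynomial with imaginary coefficients. It follows that

$$\Phi,\ \Phi'=[i+\zeta(u-1)]\,[b(u)\pm i\kappa],\qquad b=\sum_{j<N}n_jb_jQ_j, \tag{6}$$

with real $b_j$. In particular $\sigma=b(1)$. Replacing both amplitudes by their equivalents changes $\zeta$ into $-\bar\zeta$, so we take $\xi>0$.

Put $b_j=0$ for $j\ge N$, and define

$$q_j=c_j(b_j-b_{j+1})\quad(j\ge1),\qquad w=b_0-\tfrac12+i\kappa/n_0 .$$

Equation (1) gives the common waves of the two amplitudes,

$$f_j=ib_j+\zeta\,(q_{j-1}-q_j)/n_j\qquad(j\ge2). \tag{7}$$

It also gives $f_1=ib_1+\zeta[c_0(w+\frac12-b_1)-q_1]/n_1$, and $f_1'$ is obtained by conjugating $w$. The condition $|f_1-i/2|=|f'_1-i/2|$ reduces to $(b_1-\frac12)\xi\kappa=0$. Hence $b_1=\frac12$, and

$$f_0-\tfrac i2=(i-r\zeta)w,\qquad f_1-\tfrac i2=\frac{\zeta}{n_1}(c_0w-q_1). \tag{8}$$

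Both right-hand sides must have modulus $1/2$.

Since $f_N$ is a real multiple of $\zeta$, we have $\zeta=|\zeta|e^{i\alpha}$ with $0<|\alpha|<\pi/2$. Let $\chi\in(0,\pi)$ be the argument of $r\xi+i(1-r\operatorname{Im}\zeta)$, and define $X$:

$$\cot\chi=\frac1{r\xi}-\tan\alpha,\qquad X=\xi q_1. \tag{9}$$

Then (8) gives $|\xi c_0w|=\frac12n_0\sin\chi$ and $|\xi c_0w-X|=\frac12n_1\cos\alpha$. Averaging the imaginary parts in (8) over $w$ and $\bar w$ gives

$$y_0+y_0'\ge1-|\cos\chi|,\qquad y_1+y_1'\ge1-s .$$

Therefore

$$\sigma\ge T+\tfrac12n_1(1-s)+\tfrac12n_0(1-|\cos\chi|). \tag{10}$$

The next lemma controls all the higher waves at once.

**Lemma.** *Let $M=1$, $N\ge3$, $y_2\le1/25$ and $s\le0.29$. Put $\varepsilon=(1-\cos\alpha)/(2\cos\alpha)$. Then $\alpha>0$, $X>0$, and*

$$X\ge\tfrac12(n_1\cos\alpha-n_0\sin\chi),\qquad c_1(\tfrac12-y_2)\le q_1\le c_1(\tfrac12+\varepsilon), \tag{11}$$

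$$n_2x_2=(1-\lambda)X,\qquad \lambda:=\frac{q_2}{q_1}\le\frac{c_2}{c_1}\,\frac{y_2+\varepsilon}{\frac12-y_2}. \tag{12}$$

*Proof.* The hypotheses give $\cos\alpha>0.957$, $|\tan\alpha|<0.304$ and $\varepsilon<0.27s^2<0.023$. For every $j\ge2$, equation (7) gives

$$b_j=y_j-x_j\tan\alpha=\frac{\cos\alpha-\cos(2\delta_j-\alpha)}{2\cos\alpha}\ge-\varepsilon .$$

Since $|x_2|\le0.2$, we also have $b_2<0.11$. Thus $q_1=c_1(\frac12-b_2)>0.39c_1$ and $X>0$. The triangle inequality, applied to the two moduli found after (9), now yields

$$\left|X-\tfrac12n_1\cos\alpha\right|\le\tfrac12n_0\sin\chi .$$

This proves the first part of (11). It also gives $\xi=X/q_1\le(n_0+n_1)/(0.78c_1)<6$.

The real part of (7) at $j=N$ is

$$n_N\sin\alpha\cos\alpha=\xi c_{N-1}b_{N-1}.$$

Because $N-1\ge2$, we have $b_{N-1}\ge-0.27s^2$. If $\alpha$ were negative, $c_{N-1}\le n_N/2$ would give $\cos\alpha\le0.81s$, which is false. So $\alpha>0$.

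The real part of (7) at $j=2$ is $n_2x_2=(1-\lambda)X$, where

$$\lambda=\frac{c_2}{c_1}\,\frac{b_2-b_3}{\frac12-b_2}\le1.6\times\frac{0.133}{0.39}<1 .$$

Hence $x_2>0$, and so $b_2\le y_2$. Inserting $-\varepsilon\le b_2\le y_2$ and $b_3\ge-\varepsilon$ into $q_1$ and $\lambda$ completes the proof. ∎

## 4. The smallest cross section with an ambiguous halo

We now prove Theorem 1. If $M\ge2$, then (5) gives $\sigma\ge7n_2/16$. This exceeds 2.18, 3.93 and 4.81 in the three cases, and hence exceeds $\sigma_*$. It remains to treat $M=1$, first with three waves and then with more.

**Three waves.** For $N=2$ we have $q_1=c_1/2$ and $f_2=\zeta/\gamma$, where $\gamma=2n_2/c_1$. Thus $\alpha>0$ and $|\zeta|=\gamma s$. The unitarity conditions (8) become

$$|w|=\frac{t(s)}2,\qquad \left|c_0w-\frac{c_1}2\right|=\frac{n_1}{2\gamma s},\qquad t(s)=\frac1{\sqrt{1+r\gamma(r\gamma-2)s^2}} .$$

Here $r\gamma>2$, so $t$ is decreasing. Since $w$ is not real, the triangle inequality is strict:

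$$s\,[c_1+c_0t(s)]>n_1/\gamma .$$

The left side increases with $s$. Hence $s>s_*$, where $s_*$ is the point of equality. Define

$$t_*=t(s_*),\qquad \sigma_*=\tfrac12\,(n_0+n_1-n_0t_*). \tag{13}$$

Eliminating $s_*$ shows that $t_*$ is the positive root of, respectively,

$$t^2+\frac{27\,t^2}{5(2+t)^2}=1,\qquad t^2+\frac{875\,t^2}{(18+7t)^2}=1,\qquad t^2+\frac{21609\,t^2}{11(50+27t)^2}=1 .$$

The left sides are increasing. Substitution places the roots in $(0.765,0.766)$, $(0.600,0.601)$ and $(0.855,0.856)$. In all three cases $0.046<s_*^2<0.051$.

For every such pair,

$$\sigma=b(1)=\tfrac12(n_0+n_1)+n_0\operatorname{Re}w>\tfrac12\,[n_0+n_1-n_0t(s)]>\sigma_* .$$

Conversely, at $s=s_*$ the two circles for $w$ touch internally at $-t_*/2$. For $s$ slightly larger they meet in two non-real points. Equation (6) then defines two distinct unitary amplitudes with the same halo. They are inequivalent, since $f_2=f_2'$ has a non-zero real part. As $s\downarrow s_*$, we have $\sigma\to\sigma_*$. This proves the second statement of the theorem.

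**More than three waves.** Let $N\ge3$ and suppose that $\sigma\le\sigma_*$. Since $T\ge n_2y_2+n_3s^2$, inequality (10) gives

$$n_2y_2+\tfrac12n_0(1-|\cos\chi|)+n_3s^2-\tfrac12n_1s\le\tfrac12n_0(1-t_*)<(0.1175,\ 0.2,\ 0.2175).$$

At $s=0.29$ the quadratic $n_3s^2-n_1s/2$ already exceeds these numbers, so $s<0.29$. The minimum of the quadratic is $-n_1^2/(16n_3)$, whence

$$n_2y_2+\tfrac12n_0(1-|\cos\chi|)<(0.198,\ 0.321,\ 0.422). \tag{14}$$

In particular $y_2<1/25$, and the lemma applies. We use it with $\cos\alpha>0.957$, $0<\tan\alpha<0.304$ and $\varepsilon<0.023$. Each row below follows from the stated relation and the preceding rows.

| Bound | From | Distinguishable | Bosons | Fermions |
|---|---|---|---|---|
| $X\ge$ | (11), $\sin\chi\le1$ | 0.935 | 1.892 | 1.849 |
| $r\xi\ge$ | $q_1\le0.523c_1$ | 0.89 | 1.40 | 0.636 |
| $\lvert\cos\chi\rvert\le$ | $\lvert\cot\chi\rvert\le\max(1/r\xi,\,0.304)$ | 0.75 | 0.59 | 0.844 |
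| $\lambda\le$ | (12) | 0.21 | 0.22 | 0.20 |
| $n_2y_2\ge$ | $y_2\ge x_2^2$ and (12) | 0.109 | 0.241 | 0.198 |
| Left side of (14) $\ge$ | rows 3 and 5 | 0.234 | 0.446 | 0.432 |

The last row contradicts (14) in all three cases. This completes the proof of Theorem 1. ∎

For identical fermions, a p-wave at its unitarity limit contributes 3 to $\sigma$. Theorem 1 therefore covers the whole of a p-wave resonance such as that in $^{40}$K [4, 5], provided the other odd waves contribute at most 0.71 in total.

## 5. Collisions near a shape or Feshbach resonance

A resonant p-wave of distinguishable atoms, or a resonant d-wave of bosons, takes $\sigma$ above $\sigma_*$. Theorem 2 covers these cases. To prove it, let $\Phi$ satisfy $T\le n_2/30$ and suppose that it has an inequivalent partner $\Phi'$.

**The case $M\ge2$.** Let $T_1=\sum_{j=2}^Mn_jy_j$. Then $n_My_M\le T_1$ and $n_Ms^2\le T-T_1$. By (3), $y_M'=\cos^2(\delta_M-\alpha)$. The two amplitudes have the same $\sigma$ and agree above $M$, so

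$$n_M\,[1-\sin^2(\delta_M-\alpha)]\le n_0+n_1+T_1 .$$

Moreover

$$\sin^2(\delta_M-\alpha)\le(\sqrt{y_M}+s)^2\le\tfrac53y_M+\tfrac52s^2 .$$

Combining these inequalities gives

$$n_M-n_0-n_1\le\tfrac83T_1+\tfrac52(T-T_1)\le\tfrac83T\le\tfrac{88}{90}.$$

This is impossible, because $n_2-n_0-n_1\ge1$ in all three cases.

**The case $M=1$, $N=2$.** Section 4 gives $T=n_2s^2>0.046\,n_2$, contrary to the hypothesis. The pairs constructed there have $T\to n_2s_*^2<0.051\,n_2$, which proves the last statement of Theorem 2.

**The case $M=1$, $N\ge3$.** Now $y_2\le1/30$ and $s^2\le n_2/(30n_3)\le11/450$, so the lemma applies. We have $\cos\alpha>0.987$, $0<\tan\alpha<0.16$ and $\varepsilon<0.007$. Also $x_2^2=y_2(1-y_2)<0.18^2$. We obtain in turn:

| Bound | From | Distinguishable | Bosons | Fermions |
|---|---|---|---|---|
| $\lambda\le$ | (12) | 0.130 | 0.138 | 0.126 |
| $X\le$ | $X=n_2x_2/(1-\lambda)$ | 1.035 | 1.88 | 2.27 |
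| $r\xi\le$ | $q_1\ge7c_1/15$ | 1.11 | 1.57 | 0.88 |
| $\cot\chi\ge$ | (9) | 0.74 | 0.47 | 0.97 |
| $\sin\chi\le$ | row 4 | 0.81 | 0.91 | 0.72 |
| $X\ge$ | (11) | 1.07 | 2.01 | 2.37 |

The second and last rows are incompatible, which proves Theorem 2. ∎

For heteronuclear collisions, the s and p-wave phase shifts thus remain uniquely determined in the presence of any finite number of further waves with $T\le1/6$. For bosons the same holds for the s and d-waves when $T\le3/10$. If the third wave is the only addition, the condition allows a phase shift of $10.5^\circ$. The first ambiguities appear at $\arcsin s_*$, which lies between $12.5^\circ$ and $13.1^\circ$.

## 6. Large cross sections and future directions

We finally prove Theorem 3. Choose one amplitude from each equivalence class, all with the same $f_N$. By Section 2, the largest index at which two of them differ lies between $1$ and $N-1$.

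Descend from $j=N$. Once the waves above $j$ are fixed, (3) allows at most two values of $f_j$. When two values occur, call the one with larger imaginary part the upper value, breaking ties arbitrarily. Each amplitude is determined by the set $A\subset\{1,\dots,N-1\}$ of indices at which it takes an upper value. If $n_N<\sigma$, this already gives at most $2^{N-1}\le2^{\sigma/2}$ amplitudes.

Now let $n_N\ge\sigma$. If $s=1$, only the highest wave is present and the amplitude is unique. Otherwise, an upper value has $y_j\ge(1-s)/2$ by (4), so

$$\tfrac12(1-s)\sum_{j\in A}n_j\le\sigma-n_Ns^2\le\sigma(1-s^2).$$

Hence $\sum_{j\in A}n_j\le4\sigma$. Since $n_j>2j$, for any $\beta>0$ the number of such sets is at most

$$e^{4\beta\sigma}\prod_{j\ge1}(1+e^{-2\beta j})\le\exp\!\Big(4\beta\sigma+\int_0^\infty\ln(1+e^{-2\beta v})\,dv\Big)=\exp\!\Big(4\beta\sigma+\frac{\pi^2}{24\beta}\Big).$$

Minimising over $\beta$ gives $\exp(\pi\sqrt{2\sigma/3})$. ∎

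Both bounds grow more slowly than $2^{8\sigma/7}$, and neither needs a continuity assumption.

These results concern exact, absolutely normalised binary cross sections, so a measured halo must first be corrected for multiple scattering, as in Ref. [5]. They apply to analyses truncated at any finite order, and they make no claim about infinite partial wave series or inelastic collisions. Natural next steps are error bounds for noisy halos and the optimal constant in Theorem 2.
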